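\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\tr{\mathop{\rm tr}}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\dist{\mathop{\rm dist}}
\def\H{{\cal H}}
\def\G{{\cal G}}
\def\Q{{\cal Q}}
\def\J{{\cal J}}
\def\hs{{\rm HS}}
\def\li{{\rm light}}
\def\he{{\rm heavy}}
\def\prf{\noindent{\bf Proof.} }
\def\prfe{\hspace*{\fill}$\Box$\smallskip}

\begin{document}

\title{Stability of random wave halos in the Schr\"odinger-Poisson
       system on polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halos of wave dark matter are constructed by superposing, with random
phases, the bound states in the potential of a steady state of the
Vlasov-Poisson system. Their stability has been tested numerically.
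We prove it for King models, polytropes, and the other regular,
compactly supported isotropic models which decrease with the energy:
With overwhelming probability the solution stays close to a translate
of the steady state up to time $h^{-a}$, where $h$ is the semiclassical
parameter and $a<1/22$. No symmetry is imposed on the solution, and the
interaction is not cut off. The main step needs no stability assumption.
It shows that on this time scale a random wave function obeys the
Casimir inequalities of a collisionless gas and forms no solitonic core.
\end{abstract}

\section{Introduction}

Dark matter which consists of very light bosons is described by a single
wave function $\psi=\psi(t,x)\in\C$, $t\in\R$, $x\in\R^3$, which solves the
Schr\"odinger-Poisson system
\begin{equation}\label{sp}
ih\,\partial_t\psi=-\frac{h^2}{2}\Delta\psi+U\psi,
\end{equation}
\begin{equation}\label{poisson}
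\Delta U=4\pi\rho,\quad \lim_{|x|\to\infty}U(t,x)=0,\quad \rho=|\psi|^2 .
\end{equation}
We choose units in which the mass, the radius, and the crossing time of the
halo are of order one. Then $h>0$ is the ratio of the de Broglie length to
the radius, and we are interested in small $h$.

The standard construction of a halo starts from a steady state
\begin{equation}\label{steady}
f_0(x,v)=\Phi(E),\quad E=\tfrac12|v|^2+U_0(x),
\end{equation}
of the Vlasov-Poisson system with potential $U_0$. If $e_j$ are the
normalized eigenfunctions of $-\frac{h^2}{2}\Delta+U_0$ and $E_j$ the
eigenvalues, one takes
\begin{equation}\label{halo}
\psi^0=\sum_j g_j\sqrt{(2\pi h)^3\Phi(E_j)}\;e_j
\end{equation}
as initial datum, where the $g_j$ are independent random phases or complex
Gaussians. This ansatz goes back to {\sc L.~Widrow} and {\sc N.~Kaiser}
\cite{WK}. It was developed in \cite{LSWC,YLH}, where the stability of such
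halos was checked by simulation. They are not expected to last forever.
Kinetic theory and the simulations of {\sc D.~Levkov}, {\sc A.~Panin}, and
{\sc I.~Tkachev} \cite{LPT} predict that after a time of order
$h^{-3}/|\log h|$ the halo relaxes and a soliton condenses at its center.
We show that for every $a<1/22$ neither happens before the time $h^{-a}$,
except on an event of probability at most $e^{-1/h}$. We know of no earlier
rigorous lower bound on the lifetime of these halos which is a negative power
of $h$. We do not reach the predicted exponent $3$.

For the Vlasov-Poisson system stability follows from the conservation of the
energy and of the Casimir functionals $\iint\beta(f)$, together with the
compactness of minimizing sequences up to shifts in $x$. We use this scheme
in the form given by {\sc G.~Rein} \cite{R}, cf.\ also \cite{GR}, and the
coercivity estimate by which {\sc M.~Lemou}, {\sc F.~M\'ehats}, and
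{\sc P.~Rapha\"el} \cite{LMR} extended it to general decreasing $\Phi$.
The difficulty is that (\ref{sp}), (\ref{poisson}) has no useful Casimir
functionals. Their quantum analogues are functions of the spectrum of the
density operator, and for a single wave function this operator has rank one.
Mass and energy alone provide no barrier: A soliton of mass $m$ has energy of
order $-m^3h^{-2}$, so the condensation of a fraction $h^{2/3}$ of the mass
releases enough energy to change the whole halo. We prove that for random
data the Casimir constraints nevertheless survive as inequalities, which is
all that the variational argument needs.

It is instructive to compare this with the known results. The limit $h\to0$
was justified on bounded time intervals for mixed states with many weakly
occupied modes \cite{LP,MM,LS,BEH}, and it holds uniformly in time for mixed
states near certain homogeneous equilibria \cite{S}. Stable mixed steady
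states of the gravitational problem are studied in \cite{ADS,CHS}. In these
settings the dynamics preserves the small occupation numbers.
For one wave function, the soliton is stable \cite{CL}, and weak semiclassical
limits in one dimension are treated in \cite{ZZM}. Random wave functions
have been followed up to the kinetic time for the weakly nonlinear cubic
equation in a homogeneous setting \cite{DH}, whereas here the self-consistent
potential is of order one.

Our argument is as follows. For a fixed unitary operator $u$ the wave function
$u\psi^0$ is again a superposition of about $h^{-3}$ weakly occupied modes with
independent coefficients. The true propagator is not fixed, since it depends
on $\psi^0$. We show that its action on $\psi^0$ can be reproduced, with a small
error, by a member of a fixed family of $\exp(o(h^{-2}))$ unitary operators.
This family is so small that concentration of measure applies to all its
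members at once. The approximation is kept on course by local changes of the
phase which are chosen greedily, and a Strichartz estimate prevents the error
from feeding on itself through the Newtonian singularity.

The next section contains notation and standard estimates. In Section~3 we
construct the family of unitary operators. In Section~4 we approximate the
solution and obtain the Casimir inequalities for general random data,
Theorem~\ref{casimir}. The stability result, Theorem~\ref{stability}, is
derived in the last section.

Some further references are in order. Greedy approximation from a dictionary
is classical, cf.\ \cite{J}. A count of the unitary operators which local
Hamiltonians can generate is used in \cite{PQSV} to show that most quantum
states are out of reach. Polynomial lifetimes for classical particles near
stable states of Vlasov equations with regular forces are due to
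{\sc E.~Caglioti} and {\sc F.~Rousset} \cite{CR}.

\section{Preliminaries}

Let $p:=-ih\nabla$, $H_0:=p^2/2$, and $\langle p\rangle:=(1+p^2)^{1/2}$.
We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|$ for the $L^2$ norm or the
operator norm, and $\|\cdot\|_\hs$ for the Hilbert-Schmidt norm. Scalar
products are linear in the second argument. For a density $\sigma$ let
$U[\sigma]:=-|\cdot|^{-1}*\sigma$. The Hardy-Littlewood-Sobolev and H\"older
inequalities give
\begin{equation}\label{hls}
\|U[\sigma]\|_6+\|\nabla U[\sigma]\|\le C\|\sigma\|_{6/5},
\end{equation}
\begin{equation}\label{sup}
\|U[\sigma]\|_\infty\le C\min\left\{\|\sigma\|_1+\|\sigma\|_{5/3},\
\|\sigma\|_1^{1/2}\|\sigma\|_3^{1/2}\right\}.
\end{equation}
For an operator $\Gamma\ge0$ of finite rank and a function $f=f(x,v)\ge0$ let
$\rho_\Gamma(x):=\Gamma(x,x)$ and $\rho_f:=\int f\,dv$, with potentials
$U_\Gamma$ and $U_f$, and define the energies
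\[
\H(\Gamma):=\frac12\tr p^2\Gamma-\frac1{8\pi}\|\nabla U_\Gamma\|^2,\quad
\H(f):=\frac12\iint|v|^2f-\frac1{8\pi}\|\nabla U_f\|^2 .
\]
A wave function $\xi$ is identified with $|\xi\rangle\langle\xi|$.
Every $\psi^0\in H^1$ launches a unique solution $\psi\in C(\R;H^1)$ of
(\ref{sp}), (\ref{poisson}). It conserves $\|\psi\|$ and $\H(\psi)$, and
$\|x\psi(t)\|\le\|x\psi^0\|+\int_0^t\|p\psi\|$, cf.\ \cite{C}.

\smallskip\noindent{\bf Assumptions on the data}: Fix $\Lambda>0$, and let
$\G_h(\Lambda)$ be the set of operators $\gamma\ge0$ of finite rank with
\[
\tr(1+|x|^2+p^2)\gamma\le\Lambda,\qquad
\langle p\rangle\gamma\langle p\rangle\le\Lambda h^3 .
\]
If $\gamma=\sum_{j=1}^\ell\gamma_j|e_j\rangle\langle e_j|\in\G_h(\Lambda)$
with orthonormal $e_j$, the initial datum is
\[
\psi^0=S_0g:=\sum_{j=1}^\ell g_j\sqrt{\gamma_j}\,e_j .
\]
Here the $g_j$ are independent, and they are either all uniformly distributed
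on the unit circle or all standard complex Gaussians. Note that
$S_0S_0^*=\gamma$ and $\|S_0\|^2\le\Lambda h^3$.
\smallskip

To compare wave functions with phase space densities we fix a resolution
$\delta=\delta(h)$ with $\delta\to0$ and $h/\delta^2\to0$. For $X=(x,v)$ let
$\varphi_X(y):=(\pi h)^{-3/4}e^{-|y-x|^2/(2h)+iv\cdot y/h}$, let $G_\delta$ be
the centered Gaussian density on $\R^6$ with covariance $\delta^2$, and put
\[
F[\Gamma](X):=\tr A_X\Gamma,\quad
A_X:=(2\pi h)^{-3}\int G_\delta(X-Y)\,|\varphi_Y\rangle\langle\varphi_Y|\,dY .
\]
Thus $F[\Gamma]$ is the Husimi function, averaged on the scale $\delta$. We have
$0\le A_X\le\delta^{-6}$, $\tr A_X=(2\pi h)^{-3}$, and $\int A_X\,dX=1$. In
particular, $\Gamma\mapsto F[\Gamma]$ is a contraction from the trace class
into $L^1$.

By $f^*$ we denote the decreasing rearrangement of $f$, a function on
$[0,\infty[$. By $\Gamma^*$ we denote the decreasing step function on
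$[0,\infty[$ whose steps have length $(2\pi h)^3$ and whose values are the
eigenvalues of $(2\pi h)^{-3}\Gamma$. For a decreasing function $k\ge0$ we write
$f\prec k$ if
\[
\iint\beta(f)\le\int_0^\infty\beta(k)\quad
\mbox{for all convex, nondecreasing $\beta$ with $\beta(0)=0$}.
\]
These are the Casimir inequalities. The choice $\beta=(\cdot-c)_+$ shows that
they imply $f\le\sup k$ and $\int_0^sf^*\le\int_0^sk$ for all $s>0$.

In Sections~2--4 positive constants $c,C$ may depend on $\Lambda$, $a$, and the
function $\delta$, and $h$ is sufficiently small. The symbol $o(1)$ refers to
$h\to0$ and is uniform in everything else. With $L:=|\log h|$ we write
$A\lesssim B$ for $A\le CL^CB$.

\begin{lemma}\label{semi}
Let $0\le\Gamma\le\Lambda h^3$, $\tr\Gamma\le\Lambda$, and $f:=F[\Gamma]$.
\begin{itemize}
\item[{\rm(a)}] $\int\rho_\Gamma^{5/3}\le C\tr p^2\Gamma$.
\item[{\rm(b)}] $f\prec\Gamma^*$ and $\iint f=\tr\Gamma$.
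\item[{\rm(c)}] If $\tr p^2\Gamma\le C$, then $\|\rho_f\|_{5/3}\le C$,
$\iint|v|^2f=\tr p^2\Gamma+o(1)$, and $\|\nabla U_f-\nabla U_\Gamma\|=o(1)$.
\end{itemize}
\end{lemma}

\prf Part (a) is the Lieb-Thirring inequality \cite{FLW}. Part (b) is the
Berezin-Lieb inequality: By Jensen's inequality
$\beta(f(X))\le(2\pi h)^3\tr A_X\beta((2\pi h)^{-3}\Gamma)$, and we integrate in
$X$. The marginals of $f$ are the position and momentum densities of $\Gamma$,
convolved with a Gaussian of variance $\delta^2+h/2$. This gives (c), since
$\|\nabla U_f-\nabla U_\Gamma\|\le C\delta^{1/2}\|\rho_\Gamma\|_{\dot H^{-1/2}}
\le C\delta^{1/2}\|\rho_\Gamma\|_{3/2}$. \prfe

The constants in the next lemma do not depend on $\ell$. We write $|Y|_q$ for
$(\E|Y|^q)^{1/q}$.

\begin{lemma}\label{prob}
\begin{itemize}
\item[{\rm(a)}] If $Y:\C^\ell\to\R$ is $1$-Lipschitz, then
$\Pr(|Y(g)-\E Y(g)|\ge r)\le2e^{-cr^2}$. If $\Pr(g\in G)\ge1/2$, then
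$\Pr(\dist(g,G)\ge r)\le Ce^{-cr^2}$.
\item[{\rm(b)}] For a matrix $A\ge0$ and $2\le q<\infty$,
\[
|\langle g,Ag\rangle-\tr A|_2\le\|A\|_\hs,\quad
|\langle g,Ag\rangle-\tr A|_q\le C_q(\|A\|\tr A)^{1/2}.
\]
\end{itemize}
\end{lemma}

\prf Both distributions satisfy a logarithmic Sobolev inequality, and this
implies (a), cf.\ \cite[Ch.~1 and 5]{Le}. The first bound in (b) follows by
expanding the square. The second follows from (a), applied to $|A^{1/2}g|$,
which has Lipschitz constant $\|A\|^{1/2}$ and mean square $\tr A$. \prfe

In particular, outside an event of probability $Ce^{-c/h^2}$,
\begin{equation}\label{initial}
\bigl|\|\psi^0\|-(\tr\gamma)^{1/2}\bigr|\le h^{1/2},\quad
\|p\psi^0\|\le(\tr p^2\gamma)^{1/2}+h^{1/2},\quad \|x\psi^0\|\le h^{-1}.
\end{equation}

Finally we decompose the Newtonian kernel as in \cite{FL}. Let $0\le w\le1$ be
smooth, radial, nonzero, and supported in the unit ball. For $b=(z,r)$ put
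$w_b(x):=w((x-z)/r)$. By scaling there is a constant $c_w>0$ such that
\[
\frac1{|x-y|}=\int w_b(x)\,w_b(y)\,d\nu(b),\quad d\nu:=c_w\,r^{-5}\,dz\,dr .
\]
We identify a density $\sigma$ with the function $\sigma(b):=\int\sigma w_b$, so
that $U[\sigma]=-\int\sigma(b)w_b\,d\nu$. For a dyadic cube $Q$ of side length
$r_Q$ let $\hat Q:=Q\times\,]r_Q/2,r_Q]$. Then $\nu(\hat Q)=C/r_Q$, and for
$b\in\hat Q$ the function $w_b$ is supported in the concentric cube $3Q$.
For $\sigma\ge0$ let $\sigma_Q:=\int_{3Q}\sigma$. By H\"older's inequality
\begin{equation}\label{cubes}
\sum_{r_Q=r}\sigma_Q^q\le Cr^{3(q-1)}\|\sigma\|_q^q,\quad q\ge1 .
\end{equation}
For a set ${\cal A}$ of dyadic cubes and a real function $\alpha=\alpha(b)$ let
\[
W_{\cal A}[\alpha]:=-\sum_{Q\in{\cal A}}\int_{\hat Q}\alpha(b)\,w_b\,d\nu,\qquad
[\alpha]_Q:=\frac1{\nu(\hat Q)}\int_{\hat Q}|\alpha|\,d\nu .
\]
Then
\begin{equation}\label{point}
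|\nabla^jW_{\cal A}[\alpha]|\le C\sum_{Q\in{\cal A}}r_Q^{-1-j}\,[\alpha]_Q\,1_{3Q},
\quad j=0,1 .
\end{equation}
We denote by $\Q$ the set of dyadic cubes with $h^5\le r_Q\le h^{-5}$. It
contains $O(L)$ different side lengths.

\section{Construction of comparison evolutions}

We fix $0<a<1/22$ and introduce the parameters
\[
T:=h^{-a},\quad\theta:=h^{1/22},\quad\mu:=\theta^{24},\quad\lambda:=h^3L,\quad
r_0:=\theta^{10},\quad P:=\theta^{-12}/L,
\]
\[
\tau:=h/L,\quad\tau_0:=\tau/\lceil h^{-20}\rceil,\quad t_n:=n\tau,\quad
I_n:=[t_n,t_{n+1}].
\]
The multiples of $\tau_0$ are called grid times. Let $\Pi:=\pi_0(p/P)$, where
$0\le\pi_0\le1$ is smooth, equals $1$ on the unit ball, and vanishes outside the
ball of radius $2$. Schur's test, applied to the convolution kernels of $\Pi$
and $p\Pi$, gives
\begin{equation}\label{comm}
\|[\Pi,V]\|\le ChP^{-1}\|\nabla V\|_\infty,\quad
\|[p\Pi,V]\|\le Ch\|\nabla V\|_\infty .
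\end{equation}

We need two finite sets. The set ${\cal D}$ of {\em kicks} is an $h^4$-net, with
respect to the supremum norm, in the set of the functions $\vartheta w_b$ with
$\vartheta\in[-1,1]$, $b\in\hat Q$, $Q\in\Q$, and $3Q\cap\{|x|\le h^{-5}\}\ne\emptyset$.
There are five parameters, and their ranges and the Lipschitz constants are
bounded by powers of $1/h$. Hence we can achieve $|{\cal D}|\le h^{-C}$.

If $\|\sigma\|_1\le\Lambda+1$ and $\hat Q$ is mapped to
$[0,1]^3\times[1/2,1]$ by a translation and a dilation, then the function
$\sigma(b)$ lies in a fixed bounded subset of $C^{264}$. A bounded subset of
$C^k$ on a four-dimensional box has an $\epsilon$-net in the supremum norm with
at most $\exp(C\epsilon^{-4/k})$ elements \cite{KoT}. Let ${\cal S}$ be such a net
for $\epsilon=h^3$. Its elements are bounded by $C$, and
$\log|{\cal S}|\le C/\theta$.

A {\em protocol} is a list of choices which produces unitary operators $u(t)$,
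starting from the identity, by the following rules.
\begin{itemize}
\item[(i)] At each grid time $s$ it specifies a finite, possibly empty sequence
of kicks $q\in{\cal D}$. Each of them replaces $u$ by $e^{iq}u$, and $u(s)$
denotes the result.
\item[(ii)] At the time $t_n$, after the kicks, a cube $Q\in\Q$ is called
{\em heavy} if $r_Q\ge r_0$ and the density of
$\Pi u(t_n)\gamma u(t_n)^*\Pi$ has mass greater than $\theta^{12}$ in $5Q$. The
other cubes in $\Q$ are {\em light}. The protocol specifies an element of
${\cal S}$ for each heavy cube. After scaling back, these define a function
$\alpha_n$ on the union of the corresponding sets $\hat Q$.
\item[(iii)] On $I_n$ the potential $V$ is determined by the problem
\[
ih\,\partial_t\tilde u=(H_0+V(t))\tilde u,\quad\tilde u(t_n)=u(t_n),
\]
\[
V(t)=W_\he[\alpha_n]+W_\li[\bar\rho(t)],\quad
\bar\rho(t):=\rho_{\Gamma(t)},\quad
\Gamma(t):=\Pi\tilde u(t)\gamma\tilde u(t)^*\Pi .
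\]
Between consecutive grid times in $I_n$ the operator $u$ solves
$ih\,\partial_tu=(H_0+V(t))u$.
\end{itemize}
The problem in (iii) has a unique solution by Picard iteration, because
$\sigma\mapsto W_\li[\sigma]$ is bounded from $L^1$ to $L^\infty$. Moreover,
$\|V\|_\infty\le Ch^{-5}$. Note that $\tilde u$ and $V$ do not see the kicks inside
$I_n$, and that a given protocol produces operators which do not depend on $g$.

We consider protocols which end at some grid time $s$, the choices at that
time included. Such a protocol is {\em admissible} if $s\le T$ and if it
contains at most $\mu/\lambda$ kicks. For $y\in\C^\ell$ let
\[
\zeta:=\Pi u(s)S_0y,\quad\Gamma:=\Pi u(s)\gamma u(s)^*\Pi ,
\]
so that $\Gamma\le\Lambda h^3$ and $\Gamma^*\le\gamma^*$. We define the following
functions of $y$:
\begin{align*}
X_1&:=\|\zeta\|_{10/3}^{10/3},\\
X_2&:=\bigl|\|\zeta\|^2-\tr\Gamma\bigr|^2+\bigl|\|p\zeta\|^2-\tr p^2\Gamma\bigr|^2
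+\|\nabla U_\zeta-\nabla U_\Gamma\|^2+\|F[\zeta]-F[\Gamma]\|^2 .
\end{align*}
If $s=t_n$, we put in addition
\[
\zeta(t):=\Pi\tilde u(t)S_0y,\quad\tilde\rho(t):=|\zeta(t)|^2,\quad
N(t):=W_\li[\tilde\rho(t)-\bar\rho(t)],\quad t\in I_n,
\]
and let $X_3,\dots,X_7$ be, in this order, the averages over $I_n$ of
\[
\|\zeta\|_{10/3}^{10/3},\quad\|\zeta\|_6,\quad
\Bigl(\sum_\li r_Q^{-2}\tilde\rho_Q^{\,2}\Bigr)^{1/2},\quad
\|N\zeta\|,\quad\|N\|_\infty .
\]
We call $y$ {\em typical} for the protocol if $X_i(y)\le14\,\E X_i(g)$ for all
$X_i$ which are defined.

\begin{lemma}\label{typical}
With probability at least $1-e^{-1/h}$ the estimates (\ref{initial}) hold, and
for every admissible protocol there is a typical $y$ with
$\|S_0y-\psi^0\|\le C\sqrt\mu$.
\end{lemma}

\prf The final time and each kick together with its time can be chosen in at
most $h^{-C}$ ways. This contributes $CL(1+\mu/\lambda)\le C\mu h^{-3}$ to the
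logarithm of the number of admissible protocols. At each $t_n$ there are at most
$CL\theta^{-12}$ heavy cubes, and they are determined by the earlier choices. The
functions $\alpha_n$ therefore contribute
$\lesssim(T/\tau)\,\theta^{-13}\lesssim\theta^{-36}$, whereas
$\mu h^{-3}=\theta^{-42}$. So there are at most $\exp(C\mu h^{-3})$ admissible
protocols.

For each of them $g$ is typical with probability at least $1/2$, by Markov's
inequality. We apply Lemma~\ref{prob} (a) with $r^2$ a large multiple of
$\mu h^{-3}$ and sum over the protocols. Outside an event of probability
$\exp(-\mu h^{-3})$ the vector $g$ has distance less than $r$ from each of the
sets of typical vectors. Since $\|S_0\|\,r\le C\sqrt\mu$, the lemma follows. \prfe

\begin{lemma}\label{expect}
\begin{itemize}
\item[{\rm(a)}] $\E X_1\le C\tr p^2\Gamma$ and $\E X_2=o(1)$.
\item[{\rm(b)}] If $s=t_n$ and $\tr p^2\Gamma(t_n)\le C$, then
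$\|\nabla V\|_\infty\le C\theta^{-20}$ on $I_n$, and
\[
\E X_3\le C,\quad\E X_4\lesssim\theta^{-8},\quad\E X_5\lesssim\theta^2,\quad
\E X_6\lesssim h^{3/2}\theta^2,\quad\E X_7\lesssim h^{3/2}\theta^{-8}.
\]
\end{itemize}
\end{lemma}

\prf Write $\zeta=Sg$, so that $SS^*=\Gamma$ and
$\langle\zeta,B\zeta\rangle=\langle g,S^*BSg\rangle$. Lemma~\ref{prob} (b) for
matrices of rank one gives
\begin{equation}\label{moment}
\E|\zeta(x)|^q\le C_q\,\rho_\Gamma(x)^{q/2},
\end{equation}
and Lemma~\ref{semi} (a) yields the bound on $\E X_1$. By Lemma~\ref{prob} (b) the
first two terms in $X_2$ have expectation at most $Ch^3P^4$, and the last one
at most $Ch^3\delta^{-6}\int\tr A_X\Gamma\,dX$. Since
$\|\nabla U[\sigma]\|^2=4\pi\int\sigma(b)^2d\nu$, the expectation of the third is
bounded by a multiple of
\[
\int\|S^*w_bS\|_\hs^2\,d\nu=\iint\frac{|\Gamma(x,x')|^2}{|x-x'|}\,dx\,dx'
\le\frac2h\|\Gamma\|_\hs\|p\Gamma\|_\hs\le CPh^2,
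\]
where we used Hardy's inequality. All these bounds tend to zero.

As to (b), let $\kappa(t):=\|p\Pi\tilde u(t)S_0\|_\hs=(\tr p^2\Gamma(t))^{1/2}$.
Duhamel's formula and (\ref{comm}) imply that
$\kappa(t)\le\kappa(t_n)+C\int_{t_n}^t\|\nabla V\|_\infty$. The momentum cutoff gives
$\bar\rho\le CP^3$, so that $\|\bar\rho\|_3^3\le CP^4\kappa^2$ by
Lemma~\ref{semi} (a). Since $\bar\rho_Q\le Cr_Q^2\|\bar\rho\|_3$, (\ref{point})
shows that $\|\nabla V\|_\infty\le CL\|\bar\rho\|_3+Cr_0^{-2}$. Now
$\tau\theta^{-20}=o(1)$, and by continuity we find that on $I_n$
\begin{equation}\label{slot}
\kappa\le C,\quad\|\bar\rho\|_{5/3}\le C,\quad\|\bar\rho\|_3\le C\theta^{-16},\quad
\|\nabla V\|_\infty\le C\theta^{-20}.
\end{equation}
Together with (\ref{moment}) this bounds $\E X_3$ and $\E X_4$. Next we claim
that on $I_n$
\begin{equation}\label{light}
\sum_\li r_Q^{-2}\bar\rho_Q^{\,2}\lesssim\theta^4 .
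\end{equation}
By (\ref{cubes}), $\sum_{r_Q=r}\bar\rho_Q^{\,5/3}\le Cr^2$. So a side length $r<r_0$
contributes at most $Cr^{2/5}\le C\theta^4$. Let $Q$ be light with $r_Q\ge r_0$, and
let $0\le\eta\le1$ equal $1$ on $3Q$ and vanish outside $5Q$, with
$|\nabla\eta|\le C/r_0$. For every $y$,
\begin{equation}\label{zeta}
ih\,\partial_t\zeta=(H_0+V)\zeta+[\Pi,V]\tilde uS_0y .
\end{equation}
We differentiate $\int\eta|\zeta|^2$ and sum over $y$ in an orthonormal basis. This
gives $|\frac d{dt}\int\eta\bar\rho|\le C\kappa/r_0+C\|\nabla V\|_\infty/P
\le C\theta^{-10}$. Hence $\bar\rho_Q(t)\le C\theta^{12}$ on $I_n$, and each side
length $r\ge r_0$ contributes at most $C(\theta^{12})^{1/3}$. This proves
(\ref{light}). By (\ref{moment}) and Minkowski's inequality
$|\tilde\rho_Q|_2\le C\bar\rho_Q$, and the bound on $\E X_5$ follows.

Let $\varsigma_Q:=[\tilde\rho-\bar\rho]_Q$. Lemma~\ref{prob} (b) with $A=S^*w_bS$
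and Minkowski's inequality give $|\varsigma_Q|_q\le C_qh^{3/2}\bar\rho_Q^{\,1/2}$.
Let $N_r$ be the part of $N$ which comes from the cubes of side length $r$.
By (\ref{point}) and (\ref{cubes}), with sums over the light cubes of this size,
\begin{align*}
\E\|N_r\zeta\|^2&\le Cr^{-2}\sum|\varsigma_Q|_4^2\,|\tilde\rho_Q|_2
\le Ch^3r^{-2}\sum\bar\rho_Q^{\,2},\\
\E\|N_r\|_\infty^6&\le Cr^{-6}\sum\E\varsigma_Q^6\le Ch^9\|\bar\rho\|_3^3 .
\end{align*}
We sum over $r$ and use (\ref{slot}) and (\ref{light}). \prfe

\section{Casimir inequalities}

In this section $g$ is fixed in the event of Lemma~\ref{typical}. We attach a
protocol to the solution $\psi$. Let $\phi(t):=u(t)\psi^0$. At each grid time we
apply kicks as long as there is one which lowers $\|\psi-\phi\|^2$ by at least
$\lambda$. This stops after finitely many steps. At the time $t_n$ we choose
$\alpha_n$ such that $|\alpha_n(b)-\rho(t_n)(b)|\le h^3$ for $b\in\hat Q$ and $Q$
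heavy. Put
\[
J(t):=\|\psi(t)-\phi(t)\|^2+\lambda\cdot(\mbox{number of kicks up to time $t$}).
\]
Then $J(0)=0$, kicks do not increase $J$, and between grid times
\begin{equation}\label{jdot}
\dot J=-\frac2h\Im\langle\phi,(U-V)\psi\rangle .
\end{equation}
With a large constant $K$, which is fixed in the next lemma, let
\[
t^*:=\sup\bigl\{t\in[0,T]\ \big|\ \|p\psi\|\le K\ \mbox{and}\ J\le\mu\
\mbox{on}\ [0,t]\bigr\}.
\]
Both bounds hold on $[0,t^*]$, and up to any grid time $s\le t^*$ the protocol is
admissible. On this interval we also have $\|\psi\|_6+\|U\|_\infty\le C/h$ and
$\|x\psi\|\le2/h$. Our goal is to show that $t^*=T$.

We shall use the following consequence of Duhamel's formula. If $u_0$ is the
propagator over a time of at most $\tau_0\le h^{21}$ for a potential bounded by
$Ch^{-5}$, then
\begin{equation}\label{short}
\|(u_0^{\pm1}-1)\xi\|\le Ch^{10}(\|\xi\|+\|p\xi\|).
\end{equation}

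\begin{lemma}\label{snap}
There is a constant $K$, depending only on $\Lambda$, with the following
property. Let $t\le t^*$, let $s$ be the last grid time in $[0,t]$, and let $y$ be
as in Lemma~\ref{typical} for the protocol up to $s$. Then $\|p\psi(t)\|\le K/2$,
and
\[
\|\psi(t)-\zeta\|\le CL\sqrt\mu,\quad\|\zeta\|_{10/3}\le C,
\]
\[
\tr\Gamma=\tr\gamma+o(1),\quad\tr p^2\Gamma\le\|p\psi(t)\|^2+o(1),
\]
\[
\|\nabla U(t)-\nabla U_\Gamma\|+\|F[\psi(t)]-F[\Gamma]\|_{L^1+L^2}=o(1).
\]
\end{lemma}

\prf By (\ref{short}), the bound on $J$, and the choice of $y$,
$\|\psi(t)-u(s)S_0y\|\le C\sqrt\mu$. Hence $\chi:=\psi(t)-\zeta$ satisfies
$\|\chi\|\le K/P+C\sqrt\mu\le CL\sqrt\mu$, and
\[
\|p\zeta\|\le\|p\psi(t)\|+CP\sqrt\mu=\|p\psi(t)\|+o(1).
\]
Since $X_2(y)=o(1)$, the statements about the traces follow, and then
$\|\zeta\|_{10/3}\le C$ by Lemma~\ref{expect} (a). Sobolev's inequality gives
$\|\chi\|_6\le C/h$, so that
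\[
\|\chi\|_{12/5}\le\|\chi\|^{3/4}\|\chi\|_6^{1/4}\lesssim\theta^{7/2}.
\]
Thus $\|\rho(t)-|\zeta|^2\|_{6/5}=o(1)$, and also
$\|F[\psi(t)]-F[\zeta]\|_1\le C\|\chi\|=o(1)$. With (\ref{hls}) and $X_2(y)=o(1)$
this proves the last assertion. Finally, conservation of energy, interpolation,
and Lemma~\ref{semi} (a) imply that
\[
\|p\psi(t)\|^2\le\|p\psi^0\|^2+\frac1{4\pi}\|\nabla U_\Gamma\|^2+o(1)
\le C_0\bigl(1+(\tr p^2\Gamma)^{1/2}\bigr)\le C_0(2+K),
\]
where $C_0\ge\Lambda+1$ depends only on $\Lambda$. We choose $K$ such that the right
hand side is at most $K^2/4$. \prfe

The greedy rule aligns the phases of $\phi$ and $\psi$ on every cube:

\begin{lemma}\label{gauge}
For $t\le t^*$, $Q\in\Q$, and $b\in\hat Q$,
\[
|\Im\langle\phi,w_b\psi\rangle|\le\bigl(2\lambda\,(|\phi||\psi|)_Q\bigr)^{1/2}.
\]
\end{lemma}

\prf Let $A:=\Im\langle\phi,w_b\psi\rangle$ and $m:=(|\phi||\psi|)_Q$, so that
$|A|\le m$. The assertion is obvious if $m\le\lambda$. This is the case if $3Q$ does
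not meet the ball of radius $h^{-5}$, since then $m\le Ch^5\|x\psi\|\le Ch^4$.
Otherwise consider, for $|\vartheta|\le1$,
\[
D(t):=\|\psi-\phi\|^2-\|\psi-e^{i\vartheta w_b}\phi\|^2
=2\Re\langle(e^{-i\vartheta w_b}-1)\psi,\phi\rangle .
\]
Let $s$ be the last grid time in $[0,t]$. No further kick was possible at $s$,
so $D(s)\le\lambda+Ch^4$. Since $\|p(e^{-i\vartheta w_b}-1)\psi(s)\|\le Ch^{-4}$,
we can apply (\ref{short}) to this function and to $\psi(s)$, and we get
$|D(t)-D(s)|\le Ch^6$. By Taylor's formula
$2\vartheta A-\vartheta^2m\le D(t)\le2\lambda$. Now take $\vartheta=A/m$. \prfe

Next we fix $n$ with $t_n\le t^*$, put $I:=I_n\cap[0,t^*]$, and take $y$ as in
Lemma~\ref{typical} for the protocol up to $t_n$. By Lemma~\ref{snap} part (b) of
Lemma~\ref{expect} applies, and since $y$ is typical its bounds hold for the
$X_i(y)$. On $I$ let
\[
\chi:=\psi-\zeta,\qquad\Omega:=1+\|\zeta\|_{10/3}.
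\]
Then $\|\zeta\|\le C$, $\|\zeta\|_3\le C\Omega$, and $\int_I\Omega^2\le C\tau$. We split
\begin{equation}\label{split}
U-V=R_1+R_2+N+R_3,
\end{equation}
where
\[
R_1:=W_\li[\rho-\tilde\rho],\quad R_2:=W_\he[\rho-\rho(t_n)],
\]
\[
R_3:=W_\he[\rho(t_n)-\alpha_n]+U-W_\Q[\rho].
\]
Since $\rho_Q\le C\min\{1,r_Q^2h^{-2}\}$, the cubes outside $\Q$ contribute at most
$Ch^3$ to $U$. Hence
\begin{equation}\label{r3}
\|R_3\|_\infty\le Ch^3/r_0\le Ch^{5/2}.
\end{equation}

\begin{lemma}\label{strich}
\begin{itemize}
\item[{\rm(a)}]
$\sup_I\|\chi\|+h^{1/2}\bigl(\int_I\|\chi\|_6^2\bigr)^{1/2}\le CL\sqrt\mu$.
\item[{\rm(b)}] If $t\in I$, $\omega\ge0$, and $\|\omega\|_1\lesssim\mu$, then
\[
\sum_\he r_Q^{-1}\,[\rho(t)-\rho(t_n)]_Q\,(\tilde\rho_Q(t)+\omega_Q)^{1/2}
\lesssim\theta^{14}\,\Omega(t).
\]
\end{itemize}
\end{lemma}

\prf Let $\Xi(t)$ be the left hand side in (a) with $[t_n,t]$ in place of $I$. It is
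continuous, and $\Xi(t_n)\le CL\sqrt\mu$ by Lemma~\ref{snap}. It suffices to prove
(b) and the bound $\Xi(t)\le CL\sqrt\mu$ under the assumption
$\Xi(t)\le L^2\sqrt\mu$.

Let $r\ge r_0$. By (\ref{cubes}) and since $\mu^{1/2}\le r_0^{3/5}$,
\[
\Bigl(\sum_{r_Q=r}(\tilde\rho_Q(t)+\omega_Q)^2\Bigr)^{1/4}
\le C\Bigl(\sum_{r_Q=r}\tilde\rho_Q(t)^{5/3}\Bigr)^{3/10}+C\|\omega\|_1^{1/2}
\lesssim r^{3/5}\Omega(t).
\]
As $\rho\le2\tilde\rho+2|\chi|^2$, in the same way
$(\sum_{r_Q=r}\rho_Q(t')^2)^{1/4}\lesssim r^{3/5}\Omega(t')$ for $t'\in[t_n,t]$.
The continuity equation $\partial_t\rho+{\rm div}\Re(\bar\psi\,p\psi)=0$ gives
\[
[\rho(t)-\rho(t_n)]_Q\le\frac C{r_Q}\int_{t_n}^t\rho_Q^{1/2}\,(|p\psi|^2)_Q^{1/2}\,dt' .
\]
By H\"older's inequality with exponents $4,2,4$ the cubes of side length $r$
contribute $\lesssim r^{-4/5}\Omega(t)\int_I\Omega$ to the sum in (b). Since
$\tau r_0^{-4/5}\le\theta^{14}$, this proves (b).

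By (\ref{zeta}),
\[
ih\,\partial_t\chi-H_0\chi=B:=U\chi+(U-V)\zeta-[\Pi,V]\tilde uS_0y .
\]
From (\ref{sup}) we obtain $\|U\|_\infty\le C\Omega^2+C\|\chi\|\|\chi\|_6$. Since
$w_b\ge0$, we have $|R_1|\le-U[\,|\chi|(2|\zeta|+|\chi|)\,]$, and by (\ref{hls})
\[
\|R_1\zeta\|\le\|R_1\|_6\|\zeta\|_3\le C\|\chi\|(\|\zeta\|_3+\|\chi\|_3)\|\zeta\|_3
\le C(\Omega^2+\|\chi\|\|\chi\|_6)\|\chi\| .
\]
By (\ref{point}) and (b), $\|R_2\zeta\|\lesssim\theta^{14}\Omega$. By (\ref{comm}),
$\|[\Pi,V]\|\lesssim\theta^{14}$. The terms with $N$ and $R_3$ are controlled by
$X_6$ and (\ref{r3}). The endpoint Strichartz estimate \cite{KT} reads
$\|e^{-itH_0/h}\xi\|_{L^2_tL^6_x}\le Ch^{-1/2}\|\xi\|$, and with Duhamel's formula it
yields
\[
\Xi(t)\le C\|\chi(t_n)\|+\frac Ch\int_{t_n}^t\|B\|
\le CL\sqrt\mu+C\frac\tau h\,\Xi(t)+\frac Ch\,\Xi(t)^3+CL^C\theta^{14}.
\]
Here $\tau/h=1/L$, $\Xi(t)^3/h\lesssim\theta^{14}$, and $\sqrt\mu=\theta^{12}$. Hence
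$\Xi(t)\le CL\sqrt\mu$. \prfe

\begin{lemma}\label{close}
$t^*=T$.
\end{lemma}

\prf We estimate the integral of (\ref{jdot}) over $I$, using (\ref{split}). Let
$\omega:=|\chi|^2+|\psi-\phi|^2$. Then $\|\omega\|_1\lesssim\mu$ and
$|\phi||\psi|\le C(\tilde\rho+\omega)$. By Lemma~\ref{gauge}, for ${\cal A}\subset\Q$,
\begin{equation}\label{use}
\frac1h\,|\Im\langle\phi,W_{\cal A}[\alpha]\psi\rangle|
\lesssim\theta^{11}\sum_{Q\in{\cal A}}r_Q^{-1}\,[\alpha]_Q\,
(\tilde\rho_Q+\omega_Q)^{1/2}.
\end{equation}

{\em The term $R_2$}: By (\ref{use}) and Lemma~\ref{strich} (b) its contribution is
$\lesssim\tau\theta^{25}$.

{\em The term $R_1$}: With $x_Q:=(|\chi|^2)_Q\le\omega_Q$ we have
$[\rho-\tilde\rho]_Q\le Cx_Q^{1/2}(\tilde\rho_Q+x_Q)^{1/2}$, and therefore
\[
[\rho-\tilde\rho]_Q\,(\tilde\rho_Q+\omega_Q)^{1/2}
\le C\omega_Q^{1/2}\tilde\rho_Q+C\omega_Q(\tilde\rho_Q+x_Q)^{1/2}.
\]
Moreover, $(\tilde\rho_Q+x_Q)^{1/2}\le Cr_Q(\|\zeta\|_6+\|\chi\|_6)$ and
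$\sum_{Q\in\Q}\omega_Q\lesssim\mu$. So the sum in (\ref{use}) is
\[
\lesssim\sqrt\mu\,\Bigl(\sum_\li r_Q^{-2}\tilde\rho_Q^{\,2}\Bigr)^{1/2}
+\mu\|\zeta\|_6+\mu\|\chi\|_6 .
\]
By Lemma~\ref{strich} (a), $\int_I\|\chi\|_6\lesssim\tau\sqrt\mu/h=\tau\theta^{-10}$.
With the bounds on $X_5$ and $X_4$ the contribution of $R_1$ is
$\lesssim\tau\theta^{11}(\theta^{14}+\theta^{16}+\theta^{14})\lesssim\tau\theta^{25}$.

{\em The terms $N$ and $R_3$}: Since $N$ is real,
\[
|\Im\langle\phi,N\psi\rangle|=|\Im\langle\psi-\phi,N\psi\rangle|
\lesssim\sqrt\mu\,\|N\zeta\|+\mu\|N\|_\infty .
\]
By the bounds on $X_6$ and $X_7$ this contributes
$\lesssim\tau(\theta^{25}+\theta^{27})$. By (\ref{r3}), $R_3$ contributes at most
$C\tau\theta^{33}$.

We sum over $n$ and recall that kicks do not increase $J$. The result is
\[
J(t^*)\lesssim T\theta^{25}=\mu\,h^{1/22-a},
\]
so that $J(t^*)\le\mu/2$. By Lemma~\ref{snap}, $\|p\psi(t^*)\|\le K/2$. If $t^*$ were
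less than $T$, both bounds in its definition would persist beyond $t^*$. \prfe

\begin{theorem}\label{casimir}
Let $\Lambda>0$ and $0<a<1/22$. There exist $C,h_0>0$ and a function
$\epsilon(h)\to0$ such that for $h<h_0$ and $\gamma\in\G_h(\Lambda)$ the following
holds with probability at least $1-e^{-1/h}$, simultaneously for all
$t\in[0,h^{-a}]$.
\begin{itemize}
\item[{\rm(a)}] $\|p\psi(t)\|\le C$, and for all $z\in\R^3$ and $r>0$,
\[
\int_{|x-z|\le r}|\psi(t,x)|^2dx\le C\left(r^{6/5}+h^{12/11}|\log h|^2\right).
\]
\item[{\rm(b)}] There is a function $f\ge0$ on $\R^6$ with
$\iint|v|^2f+\|\rho_f\|_{5/3}\le C$,
\[
f\prec\gamma^*,\qquad\H(f)\le\H(\gamma)+\epsilon(h),
\]
\[
\Bigl|\iint f-\tr\gamma\Bigr|+\|F[\psi(t)]-f\|_{L^1+L^2}
+\|\nabla U(t)-\nabla U_f\|\le\epsilon(h).
\]
\item[{\rm(c)}]
$\bigl|\|\psi^0\|^2-\tr\gamma\bigr|+\|\nabla U(0)-\nabla U_\gamma\|\le\epsilon(h)$.
\end{itemize}
\end{theorem}

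\prf By Lemma~\ref{close} we can apply Lemma~\ref{snap} to every $t\le T$.
Part (a) follows from $|\psi(t)|^2\le2|\zeta|^2+2|\psi(t)-\zeta|^2$ and H\"older's
inequality. At $t=0$ there are no kicks, so $\Gamma=\Pi\gamma\Pi$ and
$\tr|\Gamma-\gamma|\le C/P$. The densities of both operators are bounded in
$L^{5/3}$, and hence $\|\rho_\Gamma-\rho_\gamma\|_{6/5}=o(1)$. With (\ref{initial})
this proves (c), and it shows that $\H(\psi^0)\le\H(\gamma)+o(1)$.
For (b) we take $f:=F[\Gamma]$. By Lemma~\ref{semi} and Lemma~\ref{snap},
$f\prec\Gamma^*\le\gamma^*$ and
\[
\H(f)=\H(\Gamma)+o(1)\le\H(\psi(t))+o(1)=\H(\psi^0)+o(1).
\]
The remaining assertions are contained in the same two lemmas. \prfe

A soliton of mass $m$ has a radius of order $h^2/m$. Part (a) therefore excludes
solitons with $m\ge h^{12/11}|\log h|^3$. This covers the cores seen in
cosmological simulations \cite{SLW}, whose mass is of order $h$ in our units.

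\section{Dynamical stability}

\noindent{\bf Assumptions on the steady state}: $f_0\ne0$ is a spherically
symmetric, compactly supported function of the form (\ref{steady}) with
$U_0=U_{f_0}$. The function $\Phi$ is continuous, and there is $E_0<0$ such that
$\Phi=0$ on $[E_0,\infty[$, while $\Phi$ is $C^1$ with $\Phi'<0$ on $]-\infty,E_0[$.
\smallskip

Examples are the King models $\Phi=(e^{E_0-E}-1)_+$ and the polytropes
$\Phi=(E_0-E)_+^k$ with $0<k<7/2$. Let $M:=\iint f_0$. The datum (\ref{halo})
belongs to the operator
\[
\gamma_h:=(2\pi h)^3\,\Phi(H_0+U_0).
\]
An upper index $z\in\R^3$ denotes the translation of a function by $z$ in the
variable $x$. For a potential $W$ let $E_W:=\frac12|v|^2+W(x)$,
$(E_W)_-:=\max\{-E_W,0\}$, and
\[
\J(W):=\frac1{8\pi}\|\nabla W\|^2-\int_0^\infty\bigl((E_W)_-\bigr)^*(s)\,f_0^*(s)\,ds .
\]
Up to the normalization of the Poisson equation this is the reduced functional
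of \cite{LMR}, and $\J(U_0)=\H(f_0)$. We use the following result
\cite[Lemma~2.1, Proposition~3.1]{LMR}: There are $c_0,\delta_0>0$ such that
\begin{equation}\label{lmr}
\J(U_f)-\J(U_0)\ge c_0\inf_z\|\nabla U_f^z-\nabla U_0\|^2
\end{equation}
for every nonzero $f\ge0$ in $L^1\cap L^\infty$ with finite kinetic energy and
\begin{equation}\label{near}
\inf_z\left(\|U_f^z-U_0\|_\infty+\|\nabla U_f^z-\nabla U_0\|\right)<\delta_0 .
\end{equation}
To pass from the fields to the phase space densities we use the distance $d$
from \cite{GR,R}.

\begin{lemma}\label{compact}
Let $0\le f_j\prec k_j$, where $(k_j)$ is bounded in $L^\infty$ and $k_j\to f_0^*$ in
$L^1$. If $\iint f_j\to M$ and $\limsup\iint Ef_j\le\iint Ef_0$, then $f_j\to f_0$ in
$L^1(\R^6)$.
\end{lemma}

\prf Choose a strictly convex $\beta\in C^1([0,\infty[)$ with $\beta(0)=0$ and
$\beta'(\Phi(E))=E_0-E$ for $\min U_0\le E\le E_0$. Then $\beta$ is increasing, and
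$\beta'(f_0)=(E_0-E)_+$. Since $f_0=0$ where $E\ge E_0$,
\begin{align*}
d(f_j,f_0)&:=\iint\bigl[\beta(f_j)-\beta(f_0)+(E-E_0)(f_j-f_0)\bigr]\\
&\ge\iint\bigl[\beta(f_j)-\beta(f_0)-\beta'(f_0)(f_j-f_0)\bigr].
\end{align*}
By the assumptions $\limsup d(f_j,f_0)\le0$. The $f_j$ are uniformly bounded, so
strict convexity implies that $f_j\to f_0$ in measure. Since the masses converge,
the convergence holds in $L^1$. \prfe

\begin{lemma}\label{weyl}
There is $\Lambda_0$ such that $\gamma_h\in\G_h(\Lambda_0)$ for small $h$. As $h\to0$,
$\gamma_h^*\to f_0^*$ in $L^1$, $\nabla U_{\gamma_h}\to\nabla U_0$ in $L^2$, and
$\H(\gamma_h)\to\H(f_0)$.
\end{lemma}

\prf Let $H:=H_0+U_0$. The potential is continuous and vanishes at infinity, so
Weyl's law \cite[Ch.~4]{FLW} applies:
\[
(2\pi h)^3\,\#\{j\mid E_j\le e\}\to|\{(x,v)\mid E\le e\}|,\quad e<0 .
\]
Hence $\gamma_h$ has rank at most $Ch^{-3}$, $\gamma_h^*\to f_0^*$ in $L^1$, and
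$\tr H\gamma_h\to\iint Ef_0$. On the range of $\gamma_h$ we have
$\|p\xi\|^2\le2\|U_0\|_\infty\|\xi\|^2$. Choose $R$ such that $U_0\ge E_0/2$ for
$|x|\ge R$, and let $\eta:=\min\{(|x|-R)_+,R'\}$. For $E_j\le E_0$,
\[
\frac{|E_0|}2\|\eta e_j\|^2\le\langle\eta e_j,(H-E_j)\eta e_j\rangle
=\frac{h^2}2\|e_j\nabla\eta\|^2\le\frac{h^2}2 .
\]
With $R'\to\infty$ this gives $\|xe_j\|\le C$, and the first assertion follows.

Let $f_h:=F[\gamma_h]$. By Lemma~\ref{semi} and the uniform continuity of $U_0$,
$f_h\prec\gamma_h^*$ and $\iint Ef_h=\tr H\gamma_h+o(1)\to\iint Ef_0$. By
Lemma~\ref{compact}, $f_h\to f_0$ in $L^1$. Thus the kinetic energies
$\iint(E-U_0)f_h$ converge. The densities are bounded in $L^{5/3}$, so they converge
in $L^{6/5}$. Now (\ref{hls}) and Lemma~\ref{semi} (c) complete the proof. \prfe

In the next theorem the choice $\gamma=\gamma_h$ gives the halo (\ref{halo}).
Other choices perturb the occupation numbers and the modes, and they need not
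have any symmetry.

\begin{theorem}\label{stability}
Let $f_0$ be as above, $0<a<1/22$, and $\Lambda\ge\Lambda_0$. For every $\epsilon>0$
there exist $\epsilon_0,h_0>0$ such that for $h<h_0$ and every
$\gamma\in\G_h(\Lambda)$ with
\[
\tr\bigl|\langle p\rangle(\gamma-\gamma_h)\langle p\rangle\bigr|\le\epsilon_0
\]
the following holds with probability at least $1-e^{-1/h}$: For each
$t\in[0,h^{-a}]$ there is a shift $z\in\R^3$ such that
\[
\|F[\psi(t)]^z-f_0\|_1+\|\nabla U(t)^z-\nabla U_0\|<\epsilon .
\]
\end{theorem}

\prf We show that the conclusion holds on the event of Theorem~\ref{casimir}.
If it did not, there would be $\epsilon>0$, $h_j\to0$, and
$\gamma^{(j)}\in\G_{h_j}(\Lambda)$ with
$\tr|\langle p\rangle(\gamma^{(j)}-\gamma_{h_j})\langle p\rangle|\to0$, together with
solutions $\psi_j$ which have the properties in Theorem~\ref{casimir} but violate
the assertion at some time in $[0,h_j^{-a}]$. Let $U_j$ be the potential of
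$\psi_j$, and let
\[
D_j(t):=\inf_z\|\nabla U_j(t)^z-\nabla U_0\| ,
\]
a continuous function of $t$. The $\ell^1$ distance of the ordered eigenvalues of
two operators is bounded by their distance in trace norm. Using this,
Lemma~\ref{semi} (a), and Lemma~\ref{weyl}, we find that
\[
k_j:=(\gamma^{(j)})^*\to f_0^*\ \mbox{in}\ L^1,\quad
\H(\gamma^{(j)})\to\H(f_0),\quad D_j(0)\to0 .
\]

Let $s_j\in[0,h_j^{-a}]$ be arbitrary, and let $f_j$ be the function which
Theorem~\ref{casimir} (b) provides at the time $s_j$. Put $W_j:=U_{f_j}$ and
$m_j:=((E_{W_j})_-)^*$. The function $m_j$ is decreasing and bounded by
$\|W_j\|_\infty\le C$. By the Hardy-Littlewood inequality and since $f_j\prec k_j$,
\[
-\iint E_{W_j}f_j\le\int_0^\infty m_jf_j^*\le\int_0^\infty m_jk_j
\le\int_0^\infty m_jf_0^*+o(1).
\]
Since $\H(f_j)=\iint E_{W_j}f_j+\frac1{8\pi}\|\nabla W_j\|^2$, it follows that
\begin{equation}\label{minimizing}
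\J(W_j)\le\H(f_j)+o(1)\le\J(U_0)+o(1).
\end{equation}
The densities $\rho_{f_j}$ are bounded in $L^1\cap L^{5/3}$, so the $W_j$ are
uniformly H\"older continuous. By Sobolev's inequality $\|W_j^z-U_0\|_\infty$ is
therefore small whenever $\|\nabla W_j^z-\nabla U_0\|$ is small. Hence there is
$d_0>0$, independent of the choice of the $s_j$, such that (\ref{near}) holds for
$f_j$ if $D_j(s_j)\le d_0$ and $j$ is large. Along any such subsequence
(\ref{lmr}) and (\ref{minimizing}) give $D_j(s_j)\to0$. In particular, $D_j$ does not
take the value $d_0$ when $j$ is large. By continuity $D_j<d_0$ on $[0,h_j^{-a}]$, and
so $D_j(s_j)\to0$ for every choice of the $s_j$.

Now let $s_j$ be a time at which the assertion fails. After a shift we may assume
that $\nabla U_j(s_j)\to\nabla U_0$ in $L^2$. Then $\nabla W_j\to\nabla U_0$ in $L^2$ and
$W_j\to U_0$ uniformly, so that
\[
\iint Ef_j=\H(f_j)-\frac1{8\pi}\|\nabla W_j\|^2+\int(U_0-W_j)\rho_{f_j}
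\le\iint Ef_0+o(1).
\]
By Lemma~\ref{compact}, $f_j\to f_0$ in $L^1$. Thus $F[\psi_j(s_j)]\to f_0$ in
$L^1+L^2$. These functions are nonnegative, and their integrals $\|\psi_j\|^2$ tend
to $M$. Hence they converge in $L^1$, which contradicts the choice of $s_j$. \prfe

\noindent{\bf Final remarks}
\begin{itemize}
\item[(a)] We do not claim that the exponent $1/22$ is optimal. The proof keeps
the error $\mu$ well below the core mass $h$, and it counts all the information
which is needed to follow the wave function, including information which does
not contribute to relaxation. Whether the halo survives up to the time
$h^{-3}/|\log h|$ predicted in \cite{LPT} remains open.
\item[(b)] Theorem~\ref{casimir} applies to unstable and to time dependent
configurations as well. It does not assert that $F[\psi(t)]$ follows a solution of
the Vlasov-Poisson system. It says that, up to small errors, the state can only be
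mixed and cannot gain energy.
\item[(c)] The bound $\gamma\le\Lambda h^3$ excludes data into which a core of mass
of order $h$ is inserted by hand, as is done in \cite{LSWC}. The stability of such
halos is not covered by our results.
\item[(d)] Some averaging in phase space is necessary. For Gaussian coefficients
the value of the Husimi function of $\psi^0$ at a point is exponentially
distributed, so that its relative fluctuations are of order one. We may average on
any scale $\delta\to0$ which is large compared with the width $h^{1/2}$ of a
coherent state.
\end{itemize}

\end{document}
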